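\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\PConf}{\operatorname{PConf}}
\newcommand{\SAut}{\operatorname{SAut}}

\begin{document}
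\title{An avoidance theorem for finite subschemes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $S$ be a finite subscheme of an affine space of dimension at least two over an
arbitrary commutative ring. We show that some section misses $S$ if and only if this is
so over every residue field. It follows that any two subvarieties of codimension at least
two in an affine space over an infinite field can be made disjoint by a polynomial
automorphism. It also follows that a new point can be added to every configuration of $d$
points in $\C^n$, $n \ge 2$, by a single polynomial rule. The classical stabilization maps
of these configuration spaces are thus realized by morphisms of varieties. We construct such rules on
all smooth flexible affine varieties of dimension at least two as well.
\end{quote}
\setcounter{tocdepth}{1}
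\tableofcontents

\section{Introduction}\label{sec:Intro}
\subsection{Background}\label{sec:Background}
Given $z_1, \ldots, z_d \in \C^n$, the point
\begin{equation}\label{eqn:classical}
  q(z) = (1 + |z_1| + \cdots + |z_d|, \, 0, \ldots , 0)
\end{equation}
differs from every $z_i$ and depends on them continuously and symmetrically.
Adjoining it gives the stabilization map $\Conf_d(\C^n) \to \Conf_{d+1}(\C^n)$ in the
homological stability theorem of McDuff \cite{McDuff} and Segal \cite{Segal}.
The problem of adding points to configurations, continuously or algebraically,
is studied in \cite{CGL}, \cite{Chen-Salter} and \cite{Farb}.
On the line, the rule \eqref{eqn:classical} has no algebraic substitute: by a theorem of Hyde
(see \cite[\S~2]{Farb}), the stabilization map is not homotopic to a morphism
when $n = 1$ and $d \ge 4$. In higher dimensions, the closest result we know is due to
Horel-Palmer \cite{Horel-Palmer}. They lift the stabilization map to a map of motives,
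which leaves the question whether it comes from a morphism of varieties.

A second problem concerns two closed subvarieties $X, X' \subset \A^n$.
If $\dim(X) + \dim(X') < n$, then a general translate of $X$ misses $X'$.
Outside this range, general position does not separate them. For instance, two subvarieties of
codimension two are expected to meet in dimension $n-4$. One can still ask whether some
polynomial automorphism moves $X$ off $X'$.

Both problems reduce to finding a section of $\A^n_R \to \Spec(R)$ which misses a given
closed subscheme, finite over a ring $R$. A constant section does this when $R$ is an
affine algebra of dimension less than $n$ over an infinite field.
Over $\C$, holomorphic sections can be obtained from the Oka principle of Gromov
\cite{Gromov} (see also \cite{FP}). That principle fails for algebraic maps in general
\cite{LT}.

\subsection{Objective}
Our aim is to solve the section problem with no restriction on the base ring, and to
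deduce positive answers to the two questions above. The dimension of the base has to be
arbitrary for this purpose, since it equals $nd$ in the first question and $n-2$ in the second.

\subsection{Main result}
We say that a section \emph{avoids} a closed subscheme $S$ if the inverse image of $S$ under
it is empty.

\begin{thm}\label{thm:Main-1}
Let $R$ be a commutative ring, let $n \ge 2$, and let $S \subset \A^n_R$ be a closed
subscheme which is finite over $R$. The following are equivalent.
\begin{enumerate}
\item There is a point of $\A^n(R)$ which avoids $S$.
\item For every maximal ideal $\fm \subset R$, there is a point of $\A^n(R/\fm)$ which
avoids $S$.
\end{enumerate}
In particular, (1) holds whenever all residue fields of $R$ are infinite.
\end{thm}

For example, let $F, G \in R[T]$ be monic polynomials over a ring with infinite residue
fields. Then there are $a, b \in R$ such that $F(a)$ and $G(b)$ generate the unit ideal.

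\begin{exm}\label{exm:quadratic}
Let $R = \Z[u,v]$, $F = T^2 - u$ and $G = T^2 - v$. One solution is
\[
  a = 1 + 2uv - u^2v^3, \qquad b = 1 - uv^2.
\]
Indeed, $b^2 - v = 1 - va$ and $v^2(a^2 - u) = b - (1-va)(1+va)$.
So the ideal $(a^2-u, b^2-v)$ contains $b$, hence $v$, hence $1$.
\end{exm}

The method also applies to targets other than affine space.
For an affine variety $V$, let $\SAut(V)$ be the group generated by all algebraic
actions of $\G_a$ on $V$. The varieties in the next theorem are the smooth
\emph{flexible} varieties of \cite{AFKKZ}. They include the affine homogeneous spaces
of connected semisimple groups.

\begin{thm}\label{thm:Main-2}
Let $k$ be an algebraically closed field of characteristic zero and $V$ an irreducible
affine $k$-variety of dimension at least two on which $\SAut(V)$ acts transitively.
Let $R$ be a $k$-algebra and $S \subset V_R$ a closed subscheme which is finite over $R$.
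Then there is a point of $V(R)$ which avoids $S$.
\end{thm}

\begin{remk}\label{remk:line}
Both theorems fail for the affine line. Take $R = k[z_1,z_2]$ and let $S$ be the union of
the sections $z_1$ and $z_2$. If $p \in R$ avoided $S$, then $p - z_1$ and $p - z_2$ would
both be constants.
\end{remk}

\subsection{Application I: making subvarieties disjoint}\label{sec:App-1}

\begin{thm}\label{thm:Main-3}
Let $k$ be an infinite field and let $X, X' \subset \A^n_k$ be closed subschemes of
dimensions at most $n-2$. Then there is an automorphism $\phi$ of $\A^n_k$ such that
\[
  \phi(X) \cap X' = \emptyset.
\]
In suitable linear coordinates $(w,v) \in \A^{n-2} \times \A^2$, one can take
$\phi(w,v) = (w, v + p(w))$ for a polynomial map $p \colon \A^{n-2} \to \A^2$.
\end{thm}

Thus the complement of any subvariety of codimension two contains a copy of $\A^{n-2}$
which is closed in $\A^n$. By induction, if finitely many $k$-schemes of dimensions at most $n-2$ admit
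closed embeddings in $\A^n_k$, then so does their disjoint union.

\begin{remk}\label{remk:sharp}
The hypotheses are necessary. The hypersurface $x_1 \cdots x_n = 0$ meets every closed copy of
$\A^1$, because morphisms $\A^1 \to \G_m^n$ are constant. Over a finite field,
the set of all rational points cannot be moved off itself.
\end{remk}

\subsection{Application II: adding a point to a configuration}\label{sec:App-2}

\begin{thm}\label{thm:Main-4}
Let $k$ be a commutative ring, $n \ge 2$ and $d \ge 1$. The following are equivalent.
\begin{enumerate}
\item There is an $\fS_d$-invariant morphism $p \colon (\A^n_k)^d \to \A^n_k$ such that
$p(z) \notin \{z_1, \ldots , z_d\}$ for every geometric point $z = (z_1, \ldots , z_d)$.
\item We have $d < |k/\fm|^n$ for every maximal ideal $\fm \subset k$.
\end{enumerate}
If $k = \C$, one can choose $p$ homotopic to the map $q$ of \eqref{eqn:classical} through
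continuous $\fS_d$-invariant maps which avoid $z_1, \ldots , z_d$.
\end{thm}

So the rule exists for all $d$ over an infinite field, and it exists with integer
coefficients exactly when $d < 2^n$. The points $z_i$ are allowed to collide.
We also have a version for Hilbert schemes.

\begin{cor}\label{cor:Hilb}
Let $V$ be either $\A^n_k$ with $n \ge 2$ and $k$ an infinite field, or a variety as in
Theorem~\ref{thm:Main-2}. For every $d \ge 1$, there is a morphism
$p \colon \Hilb_d(V) \to V$ whose graph misses the universal subscheme.
Hence $Z \mapsto Z \amalg \{p(Z)\}$ defines morphisms
\[
  \Hilb_d(V) \to \Hilb_{d+1}(V), \qquad \Conf_d(V) \to \Conf_{d+1}(V),
\]
and the forgetful map $\PConf_{d+1}(V) \to \PConf_d(V)$ has an $\fS_d$-equivariant
algebraic section.
\end{cor}

\begin{remk}
By the last part of Theorem~\ref{thm:Main-4}, the morphism which adds the point $p(z)$ on $\C^n$ induces the
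classical map on homology, as does the map of motives in \cite{Horel-Palmer}. We do not
compare the two maps in the category of motives.
\end{remk}

\subsection{Application III: generators of a product of algebras}\label{sec:App-3}
The general bound of First-Reichstein \cite{FR} for the number of generators of a finite
algebra grows with the dimension of the base ring. For products, the dimension plays no role.

\begin{cor}\label{cor:gen}
Let $R$ be a commutative ring with infinite residue fields and let $n \ge 2$.
Let $A$ and $A'$ be unital associative $R$-algebras which are finitely generated as
$R$-modules. If each of them is generated by $n$ elements as a unital $R$-algebra, then so is
$A \times A'$.
\end{cor}

\subsection{Overview of proofs}\label{sec:Outline}
The point $(s^{-1}, 0, \ldots , 0)$ avoids $S$ over the Laurent series ring $R((s))$.
This is the algebraic form of a point near infinity, but one cannot give $s$ a value in it.
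We look for a point over $R[s^{\pm 1}]$ which avoids $S$ and has the same polar part at
$s = 0$, and then set $s = 1$.

This asks for more than the theorem does, and the stronger problem is the one that can be
solved by patching. Locally on $\Spec(R)$, two shears which fix $S$ turn any solution into
a point with coordinates in $R[s]$. The substitution $s \mapsto \lambda s$ contracts that point to a
constant one. Every local solution is therefore joined to a standard one by a single
polynomial homotopy. This lets us patch one open set at a time, and no obstruction arises,
however many open sets there are.

Each tool has a classical origin. The patching uses the dilation argument from Quillen's
solution of Serre's problem \cite{Quillen}. The substitution $s \mapsto \lambda s$ is the
Swan-Weibel homotopy, and the use of a monic polynomial to work near infinity is familiar
from Horrocks' theorem (see \cite{Lam} for both). Shears which fix a subvariety of
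codimension two were used by Gromov \cite{Gromov} and Winkelmann \cite{Winkelmann}.
Their analogues on flexible varieties are the replicas of \cite{AFKKZ}.

We prove the patching statement in \S~\ref{sec:Paths}. We prove
Theorem~\ref{thm:Main-1} in \S~\ref{sec:Affine}, where finite residue fields need a
separate argument, and Theorem~\ref{thm:Main-2} in \S~\ref{sec:Flexible}.
The applications are deduced in \S~\ref{sec:Applications}.

\subsection{Notations}\label{sec:Notn}
Rings and algebras are commutative and unital, except for $A$ and $A'$ in
Corollary~\ref{cor:gen}. The zero ring is allowed. We write $B_a = B[a^{-1}]$ and
$B((s)) = B[[s]][s^{-1}]$. For vectors $y, y'$ with entries in $B((s))$ and $L \in \Z$, the
notation $y \equiv y' \bmod s^L$ means that the entries of $y - y'$ lie in $s^LB[[s]]$.
Whether a $B$-point avoids $S$ can be tested in the residue field of each prime of $B$.
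We let $\fS_d$ be the symmetric group, $\PConf_d(V) \subset V^d$ the scheme of $d$ distinct
ordered points, and $\Conf_d(V) = \PConf_d(V)/\fS_d$.

\section{Paths with modulus}\label{sec:Paths}
Throughout this section, $R$ is a ring and $W \subset \A^m_R$ is a closed subscheme given by
finitely many equations. We fix a closed subscheme $S \subset W$ and put $Y = W \setminus S$.
We also fix a vector $\gamma \in R[s^{\pm 1}]^m$.

\subsection{Paths and homotopies}
\begin{defn}\label{defn:path}
For an $R$-algebra $B$ and $N \ge 0$, a \emph{path with modulus $N$} over $B$ is an element of
\[
  \sP_N(B) = \{\sigma \in Y(B[s^{\pm 1}]) \mid \sigma \equiv \gamma \bmod s^N\}.
\]
Given $\tau, \sigma \in \sP_N(B)$, a \emph{homotopy with modulus $N$} from $\tau$ to
$\sigma$ is an element $H(\lambda) \in \sP_N(B[\lambda])$ with $H(0) = \tau$ and
$H(1) = \sigma$.
\end{defn}

The set $\sP_N(B)$ is functorial in $B$, contains $\sP_{N+1}(B)$, and is a single point if
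$B = 0$. Setting $s = 1$ gives a map $\sP_N(B) \to Y(B)$. We shall never compose two
homotopies.

\subsection{Patching}
\begin{lem}\label{lem:dilation}
Let $B$ be an $R$-algebra, $a \in B$ and $\tau \in \sP_N(B)$. Let
$H \in \sP_N(B_a[\lambda])$ be such that $H(0)$ is the image of $\tau$. Then for all
$e \gg 0$, the path $H(a^e\lambda)$ is the image of an element of $\sP_N(B[\lambda])$.
\end{lem}
\begin{proof}
Write $H = \tau + \sum_{j \ge 1} h_j\lambda^j$ with $h_j \in s^NB_a[s]^m$.
Choose $e_0$ so large that each $a^{e_0j}h_j$ is the image of $ah'_j$ for some
$h'_j \in s^NB[s]^m$, with $h'_j = 0$ for $j \gg 0$. Then
$H_1 = \tau + a\sum_{j \ge 1} h'_j\lambda^j$ lifts $H(a^{e_0}\lambda)$.

Let $f$ be one of the equations of $W$. The element $f(H_1)$ of $B[s^{\pm 1}][\lambda]$ is
divisible by $\lambda$ because $f(\tau) = 0$, and it vanishes after inverting $a$.
So there is $e_1$ such that $a^{e_1}$ kills all these elements. For $e \ge e_0 + e_1$, the vector
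$H' = H_1(a^{e-e_0}\lambda)$ is therefore a point of $W$. It lifts $H(a^e\lambda)$ and
is congruent to $\gamma$ modulo $s^N$.

At a prime of $B[\lambda][s^{\pm 1}]$ which contains $a$, the point $H'$ agrees with $\tau$.
At any other prime, it agrees with $H(a^e\lambda)$. Hence $H'$ avoids $S$.
\end{proof}

\begin{lem}\label{lem:patch}
Let $B$ be an $R$-algebra and let $a, b \in B$ generate the unit ideal. Let
$\sigma \in \sP_N(B_a)$ and $\tau \in \sP_N(B_b)$. Assume that over $B_{ab}$ there is a
homotopy $H$ with modulus $N$ from $\tau$ to $\sigma$. Then $\sP_N(B) \neq \emptyset$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:dilation} to $(B_b, a, \tau, H(\lambda))$ and to
$(B_a, b, \sigma, H(1-\lambda))$. For a large $e$, we get $H' \in \sP_N(B_b[\lambda])$ lifting
$H(a^e\lambda)$ and $H'' \in \sP_N(B_a[\lambda])$ lifting $H(1 - b^e\lambda)$.
Choose $u, v \in B$ with $a^eu + b^ev = 1$. Then $H'(u)$ and $H''(v)$ have the same image
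$H(a^eu)$ over $B_{ab}$, so they glue to a vector in $B[s^{\pm 1}]^m$. This vector lies in
$\sP_N(B)$ because the defining conditions are local on $\Spec(B)$.
\end{proof}

\begin{prop}\label{prop:global}
Let $b_0, \ldots , b_r \in R$ generate the unit ideal and let
$N_0 \ge \cdots \ge N_r \ge 0$ be integers. Assume the following.
\begin{enumerate}
\item $\sP_{N_0}(R_{b_0}) \neq \emptyset$.
\item For $1 \le j \le r$, there is $\tau_j \in \sP_{N_j}(R_{b_j})$ such that, for every
$R_{b_j}$-algebra $B$ and every $\sigma \in \sP_{N_{j-1}}(B)$, there is a homotopy with modulus
$N_j$ from $\tau_j$ to $\sigma$.
\end{enumerate}
Then $\sP_{N_r}(R) \neq \emptyset$.
\end{prop}
\begin{proof}
The hypotheses persist if each $b_j$ is replaced by a multiple, so we may assume
$b_0 + \cdots + b_r = 1$. Put $a_j = b_0 + \cdots + b_j$. We show by induction that
$\sP_{N_j}(R_{a_j}) \neq \emptyset$, the case $j = 0$ being (1).

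Let $j \ge 1$ and $\sigma \in \sP_{N_{j-1}}(R_{a_{j-1}})$. The elements $a = a_{j-1}$ and
$b = b_j$ generate the unit ideal of $B = R_{a_j}$. The paths $\sigma$ and $\tau_j$ give
elements of $\sP_{N_j}(B_a)$ and $\sP_{N_j}(B_b)$. By (2), they are joined over $B_{ab}$ by a
homotopy with modulus $N_j$. Lemma~\ref{lem:patch} shows that $\sP_{N_j}(B) \neq \emptyset$.
Since $a_r = 1$, the proposition follows.
\end{proof}

\section{Finite subschemes of affine space}\label{sec:Affine}
Let $n \ge 2$ and let $S \subset \A^n_R$ be a closed subscheme which is finite over $R$.
We write points of $\A^n$ as $(x,y)$ with $y = (y_1, \ldots , y_{n-1})$.
We apply \S~\ref{sec:Paths} with $W = \A^n_R$ and $\gamma = (s^{-1}, 0)$. Only the
modulus $N = 0$ is needed, and we write $\sP = \sP_0$. Thus a path over $B$ is a point
$(x,y) \in Y(B[s^{\pm 1}])$ with
\[
  x \in s^{-1} + B[s], \qquad y \in B[s]^{n-1}.
\]

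Since $S$ is finite over $R$, there are monic polynomials $F, G \in R[T]$ of positive degrees
such that $F(x)$ and $G(y_1)$ lie in the ideal of $S$. We write $G(y)$ for $G(y_1)$ and let
$\delta = \deg(F)$. Note that
\begin{equation}\label{eqn:F}
  s^{\delta}F(x) \in 1 + sB[s] \quad \text{for all } x \in s^{-1} + B[s].
\end{equation}

\subsection{The local contraction}
\begin{lem}\label{lem:contract}
Let $B$ be an $R$-algebra and let $\beta \in B^{n-1}$ be such that $G(\beta) \in B^{\times}$.
Then $\tau = (s^{-1}, \beta)$ lies in $\sP(B)$, and there is a homotopy from $\tau$ to
every $\sigma \in \sP(B)$.
\end{lem}
\begin{proof}
Put $g = G(\beta)^{-1}G$. Any point with $y = \beta$ avoids $S$ because $g(\beta) = 1$.
In particular, $\tau \in \sP(B)$. For a vector $u$ and a scalar $c$ in any $B$-algebra,
consider the shears
\[
  \Phi_u(x,y) = (x, \, y + F(x)u), \qquad \Psi_c(x,y) = (x + g(y)c, \, y).
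\]
They are automorphisms of $\A^n$, with inverses $\Phi_{-u}$ and $\Psi_{-c}$. They restrict
to the identity on $S$, and hence they preserve $Y$.

Let $\sigma = (x,y)$. We put $u = y(0) - \beta \in B^{n-1}$ and
$y' = y - s^{\delta}F(x)u$. By \eqref{eqn:F}, we have $y' \in B[s]^{n-1}$ and
$y'(0) = \beta$. So $g(y') \in 1 + sB[s]$, and $x - g(y')s^{-1}$ lies in $B[s]$.
Let $c \in B$ be its constant term. Then $x' = x - g(y')(s^{-1} + c)$ lies in $sB[s]$.
The point
\[
  z(s) = (x',y') = \Psi_{-s^{-1}-c} \, \Phi_{-s^{\delta}u}(\sigma)
\]
thus has entries in $B[s]$, and $z(0) = (0,\beta)$. It avoids $S$ where $s$ is invertible
because $\sigma$ does, and it avoids $S$ along $s = 0$ because $g(\beta) = 1$.
Hence $z(s) \in Y(B[s])$, and therefore $z(\lambda s) \in Y(B[\lambda][s])$.

We now define
\[
  H(\lambda) = \Phi_{\lambda s^{\delta}u} \, \Psi_{s^{-1} + \lambda c}(z(\lambda s))
  \in Y(B[\lambda][s^{\pm 1}]).
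\]
Its first coordinate is
\[
  x_\lambda = x'(\lambda s) + g(y'(\lambda s))(s^{-1} + \lambda c).
\]
This lies in $s^{-1} + B[\lambda][s]$, since $g(y'(\lambda s)) \in 1 + sB[\lambda][s]$.
The other coordinates form the vector $y'(\lambda s) + \lambda s^{\delta}F(x_\lambda)u$,
which has entries in $B[\lambda][s]$ by \eqref{eqn:F}. So $H \in \sP(B[\lambda])$.
Finally, $H(1) = \sigma$ and $H(0) = \Psi_{s^{-1}}(0,\beta) = \tau$.
\end{proof}

\subsection{Finite residue fields}
Lemma~\ref{lem:contract} says nothing near a maximal ideal whose residue field consists of
roots of $G$. We shall put all such points in the first open set of
Proposition~\ref{prop:global}, where only the existence of a path is required.

\begin{lem}\label{lem:finite}
Let $\fm_1, \ldots , \fm_l$ be distinct maximal ideals of $R$ with finite residue fields,
where $l \ge 0$. Assume that $Y(R/\fm_i) \neq \emptyset$ for all $i$. Then there is
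$a \in R$, not contained in any $\fm_i$, such that $\sP(R_a) \neq \emptyset$.
\end{lem}
\begin{proof}
If $l = 0$, we take $a = 0$. So let $l \ge 1$.
Write $F = T^{\delta} + f_1T^{\delta-1} + \cdots + f_\delta$.
If $x = s^{-1} + h$ with $h$ a monic polynomial in $s$ of degree $M \ge 1$, then
\begin{equation}\label{eqn:monic}
  s^{\delta}F(x) = (1+sh)^{\delta} + f_1s(1+sh)^{\delta-1} + \cdots + f_\delta s^{\delta}
\end{equation}
is monic in $s$ and has constant term $1$.

We first work over $\kappa = R/\fm_i$. Choose $(\alpha, \beta) \in Y(\kappa)$.
Let $\Sigma$ be the set of closed points $t$ of $\Spec(\kappa[s^{\pm 1}])$ such that
$|\kappa(t)| \le \deg(G)$. It is finite. For every $M \gg 0$, the Chinese remainder theorem gives a
monic $h \in \kappa[s]$ of degree $M$ such that $x = s^{-1} + h$ has the value $\alpha$ at all
points of $\Sigma$. By \eqref{eqn:monic}, the zero set $\Sigma'$ of $F(x)$ in
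$\Spec(\kappa[s^{\pm 1}])$ is a finite set of closed points.
If $t \in \Sigma' \setminus \Sigma$, then some element of $\kappa(t)$ is not a root of $G$.
So we can choose $y \in \kappa[s]^{n-1}$ with $y(t) = \beta$ for $t \in \Sigma' \cap \Sigma$
and $G(y(t)) \neq 0$ for $t \in \Sigma' \setminus \Sigma$. Then $(x,y)$ avoids $S$ at the
points of $\Sigma'$. It avoids $S$ at all other points because $F(x) \neq 0$ there.
Thus $(x,y) \in \sP(\kappa)$.

We make this construction for all $i$ with the same $M$. We then lift the results
simultaneously to a monic $h \in R[s]$ of degree $M$ and a vector $y \in R[s]^{n-1}$, and put
$x = s^{-1} + h$. Let $Z \subset \Spec(R[s^{\pm 1}])$ be the inverse image of $S$ under
$(x,y)$. It is a closed subscheme of the spectrum of
\[
  R[s^{\pm 1}]/(F(x)) = R[s]/(s^{\delta}F(x)).
\]
This ring is finite over $R$ by \eqref{eqn:monic}. So the image of $Z$ in $\Spec(R)$ is the zero
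set of an ideal $I$. By construction, $I$ is contained in no $\fm_i$. Prime avoidance gives
$a \in I$ outside all the $\fm_i$, and $(x,y)$ is a path over $R_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-1}}
Clearly (1) implies (2). The converse follows by setting $s = 1$ in the next statement.

\begin{prop}\label{prop:path}
If $Y(R/\fm) \neq \emptyset$ for every maximal ideal $\fm \subset R$, then
$\sP(R) \neq \emptyset$.
\end{prop}
\begin{proof}
We first reduce to the Noetherian case. Let $I_S$ be the ideal of $S$. By hypothesis, the
values $f(p)$ with $f \in I_S$ and $p \in R^n$ lie in no common maximal ideal. So there is a
finite relation $\sum_i c_if_i(p_i) = 1$ with $c_i \in R$, $f_i \in I_S$ and $p_i \in R^n$.
For each of the $n$ coordinates, choose a monic polynomial in that coordinate which lies in
$I_S$. Let $R' \subset R$ be the subring generated by the $c_i$, the entries of the $p_i$, and
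the coefficients of the $f_i$ and of these monic polynomials. The $f_i$ and the monic
polynomials define a finite subscheme $S' \subset \A^n_{R'}$. The relation shows that $S'$
satisfies the hypothesis of the proposition. Since $S \subset S'_R$, a path for $S'$ gives a
path for $S$. We may thus assume that $R$ is Noetherian.

Let $J$ be the ideal generated by all $G(\beta)$ with $\beta \in R^{n-1}$. If a prime $\fp$
contains $J$, then every element of the domain $R/\fp$ is a root of the monic polynomial $G$.
So $R/\fp$ is a finite field. All such primes are therefore maximal, hence minimal over $J$,
and so there are finitely many of them. Lemma~\ref{lem:finite} gives $b_0 \in R$ with
$b_0R + J = R$ and $\sP(R_{b_0}) \neq \emptyset$.

Choose $\beta_1, \ldots , \beta_r \in R^{n-1}$ such that $b_0$ and the elements
$b_j = G(\beta_j)$ generate the unit ideal. By Lemma~\ref{lem:contract}, condition (2) of
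Proposition~\ref{prop:global} holds with all $N_j = 0$ and $\tau_j = (s^{-1}, \beta_j)$.
Hence $\sP(R) \neq \emptyset$.
\end{proof}

\section{Finite subschemes of flexible varieties}\label{sec:Flexible}
Let $k$, $V$, $R$ and $S$ be as in Theorem~\ref{thm:Main-2}. We write an action $\eta$ of
$\G_a$ on $V$ as $(t,v) \mapsto \eta_t(v)$ and its ring of invariants as $\sO(V)^{\eta}$.
We shall use two known facts.
\begin{enumerate}
\item[(A)] If $\SAut(V)$ is transitive on an irreducible affine variety $V$ of dimension at
least two, then it is transitive on ordered pairs of distinct points
\cite[Theorem~0.1]{AFKKZ}.
\item[(B)] For a nontrivial action $\xi$, there is a nonzero invariant $h$ such that
$V_h$ is equivariantly isomorphic to $U \times \G_a$, where $U = \Spec(\sO(V)^{\xi}_h)$ is an
affine variety. This is the local slice construction \cite[Chapter~1]{Freudenburg}.
\end{enumerate}

We fix a nontrivial action $\xi$, with $h$ and $U$ as in (B). Since $\dim(U) \ge 1$, there is a
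nonconstant $\psi \in \sO(V)^{\xi}$. We fix $v_0 \in V_h(k)$ and let $O \cong \A^1$ be its
orbit. Then $O$ is the common zero set in $V$ of finitely many invariants: take $h - h(v_0)$
together with the numerators of generators of the maximal ideal of the image of $v_0$ in $U$.

We choose a closed embedding $V \subset \A^m_k$ and apply \S~\ref{sec:Paths} with $W = V_R$ and
\[
  \gamma = \xi_{s^{-1}}(v_0) \in V(k[s^{-1}]).
\]

\subsection{Moving a curve off a finite set}
\begin{lem}\label{lem:move}
Let $K \supset k$ be an algebraically closed field, $T \subset V(K)$ a finite set and
$O_0 \subset V$ an irreducible closed curve. There are $l \ge 0$ and, for $1 \le i \le l$,
actions $\eta^i$ of $\G_a$ on $V$, invariants $\psi_i \in \sO(V)^{\eta^i}$ and elements
$t_i \in k$, such that the curves $O_i = \eta^i_{t_i}(O_{i-1})$ satisfy the following.
\begin{enumerate}
\item $\psi_i$ is not constant on $O_{i-1}$.
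\item $O_l(K) \cap T = \emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction on the size of $O_0(K) \cap T$, and may assume that this set contains
a point $w$. Fix distinct points $v, v' \in O_0(k)$. We claim that there is
$g \in \SAut(V)$ such that
\[
  \text{(a) } \psi(g(v)) \neq \psi(g(v')), \qquad \text{(b) } g(w) \text{ is not fixed by } \xi.
\]
By (A), some $g'$ satisfies (a). The translates of the fixed locus of $\xi$ under $\SAut(V)$
intersect in a proper invariant closed subset of $V$, which is empty by transitivity. So some
$g''$ satisfies (b). Write $g'$ and $g''$ as products of elements of $\G_a$-subgroups,
concatenate the two words, and let all the times vary independently. We get an algebraic family
of automorphisms, parametrized by an affine space $\A^e$, which contains $g'$ and $g''$.
Conditions (a) and (b) define nonempty open subsets of $\A^e_K$. Since $k^e$ is dense in
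$\A^e_K$, the claim follows.

Put $\eta^1 = g^{-1}\xi g$ and $\psi_1 = \psi \circ g$. By (a), the invariant $\psi_1$ is not
constant on $O_0$. By (b), the $\eta^1$-orbit of $w$ is a curve. As $\psi_1$ is constant on it,
it is not contained in $(O_0)_K$. Nor is the orbit of any point of $T \setminus O_0(K)$.
So for all but finitely many $t_1 \in k$, the curve $O_1 = \eta^1_{t_1}(O_0)$ contains neither
$w$ nor any point of $T \setminus O_0(K)$. Then $O_1$ contains fewer points of $T$ than $O_0$,
and the induction hypothesis applies to it.
\end{proof}

\subsection{The local contraction}
The shears of \S~\ref{sec:Affine} are replaced by the following automorphisms. If $\eta$ is an
action of $\G_a$, $B$ is an $R$-algebra and $f \in B \otimes_k \sO(V)^{\eta}$, then
$v \mapsto \eta_{f(v)}(v)$ is an automorphism of $V_B$. Its inverse is obtained by changing $f$
to $-f$. If $f$ lies in the ideal of $S_B$, this automorphism is the identity on $S_B$ and so
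preserves $Y_B$.

\begin{lem}\label{lem:contract-flex}
Let $\fm \subset R$ be a maximal ideal. There are $b \in R \setminus \fm$ and an integer
$E \ge 0$ with the following property. For every $N \ge 0$, there is $\tau \in \sP_N(R_b)$ such
that, for every $R_b$-algebra $B$ and every $\sigma \in \sP_{N+E}(B)$, there is a homotopy with
modulus $N$ from $\tau$ to $\sigma$.
\end{lem}
\begin{proof}
Let $K$ be an algebraic closure of $R/\fm$ and $T \subset V(K)$ the corresponding geometric
fiber of $S$. We apply Lemma~\ref{lem:move} to $T$ and $O_0 = O$. Put
\[
  g = \eta^l_{t_l} \cdots \eta^1_{t_1}, \qquad \eta^{l+1} = g \xi g^{-1}, \qquad
  t_{l+1} = -s^{-1}.
\]
Let $\gamma_0 = \gamma$ and $\gamma_i = \eta^i_{t_i}(\gamma_{i-1})$ for $1 \le i \le l+1$.
For $i \le l$, the point $\gamma_i \in V(k[s^{-1}])$ is a parametrization of $O_i$ by $s^{-1}$.
The last point $\gamma_{l+1}$ is the constant $p = g(v_0)$.

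We first find $b \notin \fm$ and, for $1 \le i \le l+1$, a function
$f_i \in R_b \otimes_k \sO(V)^{\eta^i}$ in the ideal of $S_{R_b}$ such that
$f_i(\gamma_{i-1})$ is a unit of $R_b((s))$.

For $i \le l$, choose a monic polynomial $F_i$ over $R$ such that $f_i = F_i(\psi_i)$ lies in
the ideal of $S$. By Lemma~\ref{lem:move}(1), $\psi_i(\gamma_{i-1})$ is a nonconstant element of
$k[s^{-1}]$. So $f_i(\gamma_{i-1})$ is a polynomial in $s^{-1}$ whose leading coefficient lies
in $k^{\times}$. It is thus a unit of $R((s))$.

For $i = l+1$, recall that $O_l = g(O)$ is the common zero set of finitely many invariants of
$\eta^{l+1}$, and that it misses $T$. As $k$ is infinite, some $k$-linear combination $\varphi$
of these invariants vanishes at no point of $T$. The image of $S \cap \{\varphi = 0\}$ in
$\Spec(R)$ is closed and does not contain $\fm$. So there is $b \notin \fm$ such that $\varphi$
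is a unit on $S_{R_b}$. Its inverse is integral over $R_b$. Multiplying an integral equation
by a power of $\varphi$, we get an element
\[
  f_{l+1} = 1 + a_1\varphi + \cdots + a_e\varphi^e, \qquad a_j \in R_b,
\]
of the ideal of $S_{R_b}$. Since $\varphi$ vanishes on $O_l$, we have
$f_{l+1}(\gamma_l) = f_{l+1}(p) = 1$. In particular, $p \in Y(R_b)$.

For a tuple $c' = (c'_1, \ldots , c'_{l+1})$ in an $R_b$-algebra, let $\theta_{c'}$ be the
composite of the automorphisms $v \mapsto \eta^i_{c'_if_i(v)}(v)$, applied in the order
$i = 1, \ldots , l+1$. It preserves $Y$. Put $c_i = t_i/f_i(\gamma_{i-1}) \in R_b((s))$.
For the tuple $c$, the $i$-th factor sends $\gamma_{i-1}$ to $\gamma_i$. Hence
$\theta_c(\gamma) = p$.

The coordinates of $\theta_{c'}(v)$ and of $\theta^{-1}_{c'}(v)$ are polynomials in $(c',v)$
with coefficients in $R_b$. Let $C$ be the product of a bound for their degrees and a bound
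for the pole orders of the entries of $c$ and $\gamma$. Let $B$ be an $R_b$-algebra, let
$L \ge 0$, and let $c' \in B((s))^{l+1}$ satisfy $c' \equiv c \bmod s^L$. Changing the factors
of each monomial one at a time, we see that for $v \in V(B((s)))$,
\begin{align}
  v \equiv \gamma \bmod s^L \ &\Longrightarrow \ \theta_{c'}(v) \equiv p \bmod s^{L-C},
  \label{eqn:cont-1} \\
  v \equiv p \bmod s^L \ &\Longrightarrow \ \theta^{-1}_{c'}(v) \equiv \gamma \bmod s^{L-C}.
  \label{eqn:cont-2}
\end{align}

We take $E = 2C+1$. Given $N$, truncate $c$ to a tuple $c'$ with entries in $R_b[s^{\pm 1}]$
such that $c' \equiv c \bmod s^{N+E}$. Then $\theta_{c'}$ is defined over $R_b[s^{\pm 1}]$, and
$\tau = \theta^{-1}_{c'}(p)$ lies in $\sP_N(R_b)$ by \eqref{eqn:cont-2}.

Let $\sigma \in \sP_{N+E}(B)$ and put $z(s) = \theta_{c'}(\sigma) \in Y(B[s^{\pm 1}])$.
By \eqref{eqn:cont-1}, we have $z(s) \equiv p \bmod s^{N+C+1}$. So $z(s)$ has entries in $B[s]$
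and $z(0) = p$. Since $p$ avoids $S$, it follows that $z(s) \in Y(B[s])$.
The point $z(\lambda s) \in Y(B[\lambda][s])$ satisfies the same congruence.
By \eqref{eqn:cont-2}, the point $H(\lambda) = \theta^{-1}_{c'}(z(\lambda s))$ lies in
$\sP_N(B[\lambda])$. It satisfies $H(0) = \tau$ and $H(1) = \sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main-2}}
Finitely many of the elements given by Lemma~\ref{lem:contract-flex} generate the unit ideal.
Call them $b_1, \ldots , b_r$, and let $E_1, \ldots , E_r$ be the corresponding integers.
Put $b_0 = 0$, $N_r = 0$ and $N_{j-1} = N_j + E_j$. Condition (1) of
Proposition~\ref{prop:global} holds because $R_{b_0} = 0$, and condition (2) is
Lemma~\ref{lem:contract-flex}. So there is a path over $R$. Its value at $s = 1$ is a point of
$V(R)$ which avoids $S$. $\hfill\square$

\section{Proofs of the applications}\label{sec:Applications}
In each case, we form a finite subscheme of forbidden points and apply one of the two
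avoidance theorems to it.

\subsection{Proof of Theorem~\ref{thm:Main-3}}
Since $k$ is infinite, Noether normalization gives linear coordinates
$(w,v) \in \A^{n-2} \times \A^2$ such that $X$ and $X'$ are both finite over $R = k[w]$.
We view them as closed subschemes of $\A^2_R$. Let $S$ be the scheme theoretic image of
\[
  X \times_{\Spec(R)} X' \to \A^2_R, \qquad (v,v') \mapsto v' - v.
\]
Its coordinate ring is generated by two elements which are integral over $R$, so $S$ is finite
over $R$. By Theorem~\ref{thm:Main-1}, some $p \in R^2$ avoids $S$. Let
$\phi(w,v) = (w, v + p(w))$. If $\phi$ sent a geometric point $(w,v)$ of $X$ into $X'$, then
$(w,p(w))$ would lie in $S$. Hence $\phi(X) \cap X' = \emptyset$. $\hfill\square$

\subsection{Proof of Theorem~\ref{thm:Main-4}}
Suppose that $\kappa = k/\fm$ satisfies $|\kappa|^n \le d$. We can then choose
$z_1, \ldots , z_d$ which exhaust $\kappa^n$, and $p(z) \in \kappa^n$ must be one of them.
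So (1) implies (2).

Assume (2). Let $D = k[z_{ij}]$ be the coordinate ring of $(\A^n_k)^d$ and put $R = D^{\fS_d}$.
Let $S \subset \A^n_R$ be the spectrum of the subring $R[z_{11}, \ldots , z_{1n}] \subset D$.
It is finite over $R$ because $D$ is integral over $R$. Let $K$ be an algebraically closed
field. Every homomorphism $\sO(S) \to K$ extends to $D$, and two homomorphisms $D \to K$
which agree on $R$ differ by an element of $\fS_d$ \cite[Chapter~V, \S~2.2]{Bourbaki}.
So every geometric fiber of $S$ has at most $d$ points.

A finite residue field $\kappa$ of $R$ contains $k/\fm$ for some maximal ideal $\fm \subset k$,
and hence $|\kappa|^n > d$. Condition (2) of Theorem~\ref{thm:Main-1} therefore holds.
Proposition~\ref{prop:path} gives a point
\[
  \sigma(z,s) = s^{-1}e_1 + w(z,s), \qquad w \in R[s]^n, \quad e_1 = (1, 0, \ldots , 0),
\]
which avoids $S$ over $R[s^{\pm 1}]$. Thus $\sigma(z,s) \neq z_1$ at all geometric points with
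$s \neq 0$. By symmetry, the same holds for each $z_i$. So $p(z) = \sigma(z,1)$ satisfies (1).

Now let $k = \C$, and consider the continuous $\fS_d$-invariant functions
\[
  \rho(z) = 1 + \sum_i |z_i|, \qquad \mu(z) = \max_{0 \le s \le 1}|w(z,s)|, \qquad
  \epsilon(z) = (\rho(z) + \mu(z))^{-1}.
\]
Moving $s$ linearly from $1$ to $\epsilon(z) \in (0,1]$ deforms $p(z)$ to
$\sigma(z, \epsilon(z))$ without meeting any $z_i$. We continue with
\[
  (\rho(z) + t\mu(z))e_1 + t \, w(z, \epsilon(z)),
\]
where $t$ decreases from $1$ to $0$. This vector has norm at least $\rho(z)$, so it differs
from every $z_i$. It ends at $\rho(z)e_1 = q(z)$. $\hfill\square$

\subsection{Proof of Corollary~\ref{cor:Hilb}}
Choose a closed embedding $V \subset \A^m_k$ with coordinates $x_1, \ldots , x_m$. Put
$T = \Hilb_d(V)$ and $R = \Gamma(T, \sO_T)$, and let $Z \subset V \times T$ be the universal
subscheme. The direct image of $\sO_Z$ on $T$ is locally free of rank $d$. Let $F_j$ be the
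characteristic polynomial of multiplication by $x_j$ on it. This is a monic polynomial over
$R$, so the equations $F_j(x_j) = 0$ define a closed subscheme $S \subset V_R$ which is finite
over $R$. By the Cayley-Hamilton theorem, the map $V \times T \to V_R$ sends $Z$ into $S$.

Theorem~\ref{thm:Main-1} or Theorem~\ref{thm:Main-2} gives a point of $V(R)$ which avoids $S$.
Composing with $T \to \Spec(R)$, we get a morphism $p \colon T \to V$ whose graph misses $Z$.
The union of $Z$ and this graph is finite and locally free of degree $d+1$ over $T$. It
defines a morphism $\Hilb_d(V) \to \Hilb_{d+1}(V)$, which takes $\Conf_d(V)$ into
$\Conf_{d+1}(V)$. The required section of the forgetful map is
$z \mapsto (z, p(\{z_1, \ldots , z_d\}))$. $\hfill\square$

\subsection{Proof of Corollary~\ref{cor:gen}}
Let $a_1, \ldots , a_n$ generate $A$ and let $a'_1, \ldots , a'_n$ generate $A'$. For
$i = 1,2$, choose monic polynomials $P_i, Q_i$ over $R$ with $P_i(a_i) = 0$ and
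$Q_i(a'_i) = 0$. Let $F_i \in R[T]$ be the determinant of multiplication by $P_i(x+T)$ on the
free $R[T]$-module $R[T][x]/(Q_i(x))$. It is monic. By the Cayley-Hamilton theorem, it lies in
the ideal $(P_i(x+T), Q_i(x))$ of $R[T][x]$.

Theorem~\ref{thm:Main-1} gives $t_1, t_2 \in R$ such that $F_1(t_1)$ and $F_2(t_2)$ generate
the unit ideal. Put $t_i = 0$ for $i > 2$, and let $D \subset A \times A'$ be the subalgebra
generated by the elements $d_i = (a_i, a'_i + t_i)$. It maps onto both factors. For $i = 1,2$,
it contains $P_i(d_i) = (0, P_i(a'_i + t_i))$. Multiplying by a suitable polynomial in $d_i$,
we find that it contains $(0, F_i(t_i))$. Hence $(0,1) \in D$, and so $D = A \times A'$.
$\hfill\square$

\vskip .3cm

The proof of Theorem~\ref{thm:Main-3} uses a projection with fibers $\A^2$ which is finite on
both subvarieties. We do not know a substitute for it on other flexible varieties, and the
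following case is not covered by our results.

\begin{ques}
Let $X, X' \subset {\rm SL}_n(\C)$ be closed subvarieties of codimension at least two.
Is there an automorphism $\phi$ of the underlying variety of ${\rm SL}_n(\C)$ such that
$\phi(X) \cap X' = \emptyset$?
\end{ques}

\end{document}
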